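# UNIFORM ESTIMATION OF LINEAR FUNCTIONALS IN MIXTURES OF PRODUCT DISTRIBUTIONS

Claude

*Autonomous unpublished manuscript*

We study observations with $d$ coordinates whose law is a mixture of $K$ product distributions. The components are arbitrary and need not be identifiable. The aim is to estimate $Eh(X)$ uniformly over a class of bounded functions $h$. Our estimator recombines coordinates of different observations, as in *full imputation*, and replaces the unobserved class labels by weights fitted to a system of moment constraints. We prove that it attains the minimax rate of the problem on a single axis-parallel line, up to a factor polynomial in $d$, $K$ and $\log n$. For events of linear VC dimension $g$, accuracy $\varepsilon$ is reached with $d^4K^3(g+d+K)/\varepsilon^2$ observations, up to logarithms, and $g/\varepsilon^2$ are needed. The best earlier bound involves the power $2+2d(d-1)$ of $1/\varepsilon$ and is superexponential in $d$. The result extends to hidden Markov models.

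**1. Introduction.** Let $X$ take values in a product space $\mathcal X=\mathcal X_1\times\dots\times\mathcal X_d$, and let its coordinates be independent given an unobserved label $Z\in\{1,\dots,K\}$. The law of $X$ is then

$$(1.1)\qquad P=\sum_{k=1}^K\pi_k\,P_{k1}\otimes\dots\otimes P_{kd}.$$

This is the nonparametric latent class model. Only $K$ is known. The components may coincide, be very close to each other or have very small weights.

From independent copies $X_j=(X_{j1},\dots,X_{jd})$, $j=1,\dots,n$, we wish to estimate $Ph=Eh(X)$ simultaneously for all $h$ in a class $\mathcal F$. The loss of an estimator $Q$ is

$$\|Q-P\|_{\mathcal F}=\sup_{h\in\mathcal F}|Qh-Ph|.$$

Examples are the largest error over all convex sets, and the Wasserstein distance. The empirical measure ignores (1.1). For rich classes it suffers from the curse of dimensionality, or is not consistent at all.

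Our construction follows Müller (2009), who treats regression with independent errors and missing responses. She exploits independence by combining every covariate with every residual, which she calls full imputation. She then weights the residuals so that they obey a moment constraint implied by the model. If our labels were observed, the first step would give

$$(1.2)\qquad Q^*h=\sum_{k:\,n_k>0}\frac{n_k}{n}\,\frac1{n_k^d}\sum_{j_1,\dots,j_d\in I_k}h(X_{j_11},\dots,X_{j_dd}),$$

where $I_k=\{j:Z_j=k\}$ and $n_k=|I_k|$. The error of (1.2) depends only on the restrictions of $\mathcal F$ to *axis-parallel lines*, that is, to sets on which all coordinates but one are fixed. It is governed by

$$\rho_n=\rho_n(\mathcal F)=\sup_{x_1,\dots,x_n}E\sup_{h\in\mathcal F}\Big|\frac1n\sum_{j=1}^n\sigma_jh(x_j)\Big|.$$

Here the $\sigma_j$ are independent random signs, and the points $x_j$ lie on one such line and may repeat.

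Without identifiability the labels cannot be recovered. We therefore use the *weighted* fully imputed estimator

$$(1.3)\qquad \hat Qh=\sum_{k=1}^K\hat\pi_k\sum_{j_1,\dots,j_d=1}^n\hat w_{k1j_1}\cdots\hat w_{kdj_d}\,h(X_{j_11},\dots,X_{j_dd}),$$

with probability vectors $\hat\pi$ and $\hat w_{ki}$. The weights are chosen so that certain moments of $\hat Q$ nearly match those of the sample. Put

$$\Delta_n(K,\rho)=d^2K^{3/2}(\log n)^{3/2}\Big\{\rho+\Big(\frac{(d+K)\log n}{n}\Big)^{1/2}\Big\}.$$

We show that suitable constraints give $E\|\hat Q-P\|_{\mathcal F}\le C\Delta_n(K,\rho_n)$ for every class $\mathcal F$ and every law (1.1). Outside degenerate cases, no estimator has a maximal risk of smaller order than $\rho_n+n^{-1/2}$. Thus, whatever the class, the minimax rate is the one-dimensional rate up to logarithmic factors.

The closest earlier work is Holzman, Moran and Shlimovich (2026). They consider classes of events whose *linear VC dimension*, the largest size of a shattered subset of an axis-parallel line, is $g$. They prove uniform estimability for families of laws in which $P(A)\ge\alpha$ forces the product of the marginals to give $A$ mass at least $\beta(\alpha)$. At a fixed confidence level and up to logarithms, their sample size is

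$$(1.4)\qquad C^d\,d^{2(d-1)}g^d\,\varepsilon^{-2}\beta(\varepsilon/2)^{-2(d-1)}.$$

Their lower bound is of order $g/\varepsilon^2$, and they pose the problem of closing the gap. Their first example is model (1.1). For it they obtain $\beta(\alpha)=\alpha^d/(K-1+\alpha)^{d-1}$ and show that this modulus is nearly optimal. For $K\ge2$, the bound (1.4) thus grows like $\varepsilon^{-2-2d(d-1)}$. Our result shows that in this model the correct power of $1/\varepsilon$ is 2, and that the dependence on $d$ and $K$ is at the same time polynomial.

For $K=1$, a bound of order $d^2g/\varepsilon^2$ follows from Cai and Daskalakis (2017) and Livni and Mansour (2019). See also Guo, Huang, Tang and Zhang (2021), and Anderson and Towsner (2026). For $K\ge2$, Hall and Zhou (2003) and Bonhomme, Jochmans and Robin (2016) estimate the components under identifiability conditions, so their guarantees are not uniform over (1.1). Vandermeulen and Ledent (2021) and Chhor, Klopp and Tsybakov (2024) show that low rank removes the curse of dimensionality in estimating smooth densities. We assume no smoothness, and the restrictions of $\mathcal F$ may vary arbitrarily from line to line.

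A general method for mixtures is to try all labelings of a subsample and to select among them as in Yatracos (1985); see Ashtiani, Ben-David and Mehrabian (2018). A subsample of size $\varepsilon^{-2}$ has exponentially many labelings, so the selection costs a second factor $\varepsilon^{-2}$. That route stops at the rate $n^{-1/4}$. Removing the second factor is the main difficulty here.

Section 2 bounds the error of (1.2). Section 3 constructs the constraints and contains the main new argument. The lower bound is in Section 4. In Section 5 we define the weights and prove the main theorem. Section 6 treats examples and hidden Markov models, and says what remains open. Three auxiliary facts are proved in the Appendix.

**2. Error of the unweighted estimator.** We begin with (1.2), which will serve as a reference point for (1.3). Throughout, $C$ denotes an absolute constant that may change from line to line, and $[n]=\{1,\dots,n\}$.

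ASSUMPTION 1. The class $\mathcal F$ is a nonempty countable set of measurable functions from $\mathcal X$ to $[-1,1]$.

ASSUMPTION 2. The pairs $(X_j,Z_j)$, $j\in[n]$, are independent copies of $(X,Z)$, the law of $X$ is (1.1), and $n\ge3$.

Countability serves only to ensure measurability. In the Appendix we check that

$$(2.1)\qquad \rho_m\le2(n/m)^{1/2}\rho_n,\qquad1\le m\le n.$$

The next proof uses the hybrid argument of Cai and Daskalakis (2017).

LEMMA 2.1. *Under Assumptions 1 and 2,*

$$E\|Q^*-P\|_{\mathcal F}\le K^{1/2}(4d\rho_n+n^{-1/2}).$$

*Moreover, $\|Q^*-P\|_{\mathcal F}$ exceeds its mean by more than $u>0$ with probability at most $\exp\{-nu^2/(18d^2)\}$.*

PROOF. Condition on the labels, and let $\hat P_{ki}$ be the empirical measure of $X_{ji}$, $j\in I_k$. We have

$$\bigotimes_i\hat P_{ki}-\bigotimes_iP_{ki}=\sum_{i=1}^d\Big(\bigotimes_{l<i}\hat P_{kl}\Big)\otimes(\hat P_{ki}-P_{ki})\otimes\Big(\bigotimes_{l>i}P_{kl}\Big).$$

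The norm of the $i$th term is at most an average, over lines in direction $i$, of the uniform error of $\hat P_{ki}$ on the line. The averaging measure is independent of $\hat P_{ki}$. By symmetrization and (2.1), the term therefore has expected norm at most $2\rho_{n_k}\le4(n/n_k)^{1/2}\rho_n$. The first claim follows from

$$\sum_k(n_k/n)^{1/2}\le K^{1/2},\qquad E\sum_k|n_k/n-\pi_k|\le(K/n)^{1/2}.$$

Adding or deleting one observation in class $k$ changes $(n_k/n)\bigotimes_i\hat P_{ki}$ by at most $(2d+1)/n$ in total variation norm. Replacing one pair $(X_j,Z_j)$ thus changes the loss by at most $6d/n$. The bounded differences inequality gives the second claim. □

**3. Construction of the constraints.** Both (1.2) and (1.3) live on the grid spanned by the observed coordinates. Their difference is an array of low rank. In this section, which is deterministic, we find a small system of constraints that controls all such arrays.

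An *array* is a real function $D$ on $[n]^d$, and a *test* is an array with values in $[-1,1]$. We write $D\phi=\sum_xD(x)\phi(x)$ and $\|D\|_1=\sum_x|D(x)|$. For $y\in[n]^{d-1}$, the *section* $\phi_{i,y}\in[-1,1]^n$ is obtained by fixing all coordinates except the $i$th at $y$. We put $\operatorname{sign}0=1$.

Fix a finite nonempty set $\mathcal H$ of tests and let $\rho=\rho_n(\mathcal H)$. For arrays $D$ and vectors $v\in\mathbb R^n$ define

$$\|D\|_{\mathcal H}=\max_{h\in\mathcal H}|Dh|,\qquad\|v\|_{(i)}=\max_{h\in\mathcal H}\max_y|\langle v,h_{i,y}\rangle|.$$

The arrays of interest form the set

$$\mathcal T=\{(B_1\otimes\dots\otimes B_d)a:\ a\in\mathcal A,\ B_i\in\mathbb R^{n\times r}\},$$

where $r\ge2$ and $\mathcal A$ is a set of real functions on $[r]^d$.

ASSUMPTION 3. The set $\mathcal A$ is the image of a polynomial map of degree at most $2d$ in at most $2dr^2$ real variables. It is mapped into itself by $A_1\otimes\dots\otimes A_d$ for all $r\times r$ matrices $A_i$.

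This holds if $\mathcal A$ consists of all sums of $r$ products $u_1\otimes\dots\otimes u_d$ with $u_i\in\mathbb R^r$. For $r=2K$, the set $\mathcal T$ then contains every difference of two mixtures of $K$ product distributions on $[n]^d$.

We need two approximation facts, both proved in the Appendix. First, let $b\in\mathbb R^n$ with $\|b\|_1=1$, and let $i\in[d]$ and $M\in[n]$. Then there is an average $\hat b$ of $M$ signed unit coordinate vectors such that

$$(3.1)\qquad\|b-\hat b\|_{(i)}\le4\rho(n/M)^{1/2}+(2d\log n/M)^{1/2}.$$

Second, let $s>0$ and $d,r\le n$. Then there is a set $\mathcal A_s\subset\mathcal A$ with $\log|\mathcal A_s|\le Cd^2r^2\log n$ such that

$$(3.2)\qquad\min_{a_0\in\mathcal A_s}\|a-a_0\|_1\le s/n\quad\text{for all }a\in\mathcal A\text{ with }\|a\|_\infty\le s.$$

Our first lemma approximates vectors in directions that may depend on the approximation itself. It is the multiplicative weights argument of Littlestone and Warmuth (1994), used as in Trevisan, Tulsiani and Vadhan (2009) and Hardt and Rothblum (2010). Tests that depend on the approximation also appear in Dwork and Tankala (2025). Let $\mathbb B$ be the unit ball of $\|\cdot\|_1$ in $\mathbb R^n$.

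LEMMA 3.1. *Let $p,m,N$ be positive integers. Suppose that a set $\Psi(\tilde b)$ of at most $N$ vectors in $[-1,1]^n$ is attached to each $\tilde b\in\mathbb B^p$. Then there is a set $\mathcal M\subset\mathbb B^p$ with*

$$\log|\mathcal M|\le2pm\log(2n)\log(2pN+1)$$

*such that, for every $b\in\mathbb B^p$, some $\tilde b\in\mathcal M$ satisfies*

$$|\langle b_l-\tilde b_l,\psi\rangle|\le m^{-1/2}\qquad\text{for all }l\in[p]\text{ and }\psi\in\Psi(\tilde b).$$

PROOF. Write $b_l(x)=\gamma_l(x,1)-\gamma_l(x,-1)$ with a probability vector $\gamma_l$ on $[n]\times\{-1,1\}$. Represent $\tilde b_l$ in the same way by $\nu_l$. Start with all $\nu_l$ uniform, and put $\eta=m^{-1/2}$.

If the desired inequalities fail, there are an index $l$, a vector $\psi\in\Psi(\tilde b)$ and a sign such that $f(x,\omega)=\pm\omega\psi(x)$ satisfies $\gamma_lf-\nu_lf>\eta$. Replace $\nu_l$ by the probability vector proportional to $\nu_le^{\eta f}$. By Hoeffding's lemma, the Kullback–Leibler divergence $\mathrm{KL}(\gamma_l\|\nu_l)$ decreases by

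$$\eta\gamma_lf-\log\nu_le^{\eta f}\ge\eta(\gamma_lf-\nu_lf)-\eta^2/2>\eta^2/2.$$

Each divergence is nonnegative and starts at or below $\log(2n)$. The procedure therefore stops after at most $2pm\log(2n)$ steps.

From any state there are at most $2pN$ possible steps, and this list of steps does not depend on $b$. Take for $\mathcal M$ the set of all $\tilde b$ reachable within the stated number of steps. □

We now pass from vectors to arrays. It is essential that the error below is proportional to the norm of the array, however much cancellation there is among its components.

LEMMA 3.2. *Let Assumption 3 hold and let $s>0$. Let $m\ge d^2r^2$ be an integer with $M=\lceil(d+r)m\log n\rceil\le n$. Suppose that a set $\Lambda(\tilde D)$ of at most two tests is attached to each $\tilde D\in\mathcal T$. Then there is a set $\mathcal N\subset\mathcal T$ with*

$$\log|\mathcal N|\le C_1drM\log n,$$

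*where $C_1\ge1$ is an absolute constant, that has the following property. For every $D\in\mathcal T$ with $\|D\|_1\le s$, some $\tilde D\in\mathcal N$ satisfies*

$$(3.3)\qquad|(D-\tilde D)\phi|\le48\,drs\{m^{-1/2}+\rho(n/M)^{1/2}\}\quad\text{for all }\phi\in\mathcal H\cup\Lambda(\tilde D).$$

PROOF. The hypotheses imply $d,r,m\le n$. We first choose well-conditioned factors for $D$.

The range of the $i$th factor lies in an $r$-dimensional subspace of $(\mathbb R^n,\|\cdot\|_1)$. By Auerbach's lemma, this subspace has a basis $b_{i1},\dots,b_{ir}$ of unit vectors whose coordinate functionals have norm one. By the Hahn–Banach theorem, these functionals are given by vectors $\chi_{il}\in[-1,1]^n$. Let $B_i$ be the matrix with columns $b_{il}$. Then

$$(3.4)\qquad\|u\|_1\le r\|u\|_\infty\le r\|B_iu\|_1,\qquad u\in\mathbb R^r.$$

Assumption 3 gives $D=(B_1\otimes\dots\otimes B_d)a$ with $a\in\mathcal A$. Each entry of $a$ has the form $D(\chi_{1l_1}\otimes\dots\otimes\chi_{dl_d})$, so $\|a\|_\infty\le s$. Choose $a_0\in\mathcal A_s$ by (3.2) and put $D_0=(B_1\otimes\dots\otimes B_d)a_0$. Then

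$$\|D-D_0\|_1\le s/n,\qquad\|D_0\|_1\le2s.$$

Also choose $\hat b_{il}$ by (3.1), so that

$$(3.5)\qquad\|b_{il}-\hat b_{il}\|_{(i)}\le4\rho(n/M)^{1/2}+(2/m)^{1/2}.$$

Next we apply Lemma 3.1 to the $p=dr$ vectors $b_{il}$. Given candidates $\tilde b_{il}\in\mathbb B$, form the matrices $\tilde B_i$ and the array $\tilde D=(\tilde B_1\otimes\dots\otimes\tilde B_d)a_0\in\mathcal T$. Let $\Psi(\tilde b)$ consist of

(a) all sections of the tests in $\Lambda(\tilde D)$;

(b) all vectors $\operatorname{sign}(\tilde B_iu)$ with $i\in[d]$ and $u\in\mathbb R^r$;

(c) for each $(i,l)$, one section $h_{i,y}$ at which $\|\tilde b_{il}-\hat b_{il}\|_{(i)}$ is attained.

Halfspaces through the origin of $\mathbb R^r$ have VC dimension $r$. By Sauer's lemma we may thus take $N=2dn^{d-1}+d(n+1)^r+dr$. The resulting set $\mathcal M$ has

$$\log|\mathcal M|\le Cdrm(d+r)(\log n)^2\le CdrM\log n.$$

The rule $\Psi$ depends on $D$ only through $a_0$ and the $\hat b_{il}$. There are at most $|\mathcal A_s|(2n)^{drM}$ possibilities for these. Let $\mathcal N$ collect the arrays $\tilde D$ for all of these possibilities and all $\tilde b$ in the corresponding set $\mathcal M$. Since $d^2r^2\le M$, it has the stated size.

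It remains to verify (3.3) for the vectors $\tilde b_{il}$ supplied by Lemma 3.1. Take $\psi=\operatorname{sign}(\tilde B_iu)$. By (b), (3.4) and $m\ge d^2r^2$,

$$(3.6)\qquad\|\tilde B_iu\|_1=\langle\tilde B_iu,\psi\rangle\le\|B_iu\|_1+m^{-1/2}\|u\|_1\le(1+1/d)\|B_iu\|_1.$$

The norm of an array is the sum of the norms of its restrictions to the lines in direction $i$. Hence replacing the factor $B_i$ by $\tilde B_i$ multiplies that norm by at most $1+1/d$, whatever the other factors are.

Let $u_{i,y}\in\mathbb R^r$ be the restriction of

$$(\tilde B_1\otimes\dots\otimes\tilde B_{i-1}\otimes I_r\otimes B_{i+1}\otimes\dots\otimes B_d)a_0$$

to the line in direction $i$ at $y$. By (3.4) and (3.6),

$$\sum_y\|u_{i,y}\|_1\le r\sum_y\|B_iu_{i,y}\|_1\le r(1+1/d)^d\|D_0\|_1\le6rs.$$

Exchanging the factors one at a time, we obtain for every test $\phi$

$$(3.7)\qquad|(D_0-\tilde D)\phi|=\Big|\sum_{i,y}\langle(B_i-\tilde B_i)u_{i,y},\phi_{i,y}\rangle\Big|\le6drs\max_{i,l,y}|\langle b_{il}-\tilde b_{il},\phi_{i,y}\rangle|.$$

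For $\phi\in\Lambda(\tilde D)$, the maximum is at most $m^{-1/2}$ by (a). For $\phi\in\mathcal H$, note that (c) gives

$$\|\tilde b_{il}-\hat b_{il}\|_{(i)}\le m^{-1/2}+\|b_{il}-\hat b_{il}\|_{(i)}.$$

By (3.5), the maximum in (3.7) is then at most $4m^{-1/2}+8\rho(n/M)^{1/2}$. Adding $\|D-D_0\|_1\le s/n$ proves (3.3). □

The lemma is now used at a sequence of scales. At scale $s$ we can afford $m$ proportional to $ns^2$, and then the error in (3.3) does not depend on $s$. If the approximation has norm above $s/2$, its sign is an affordable test that detects $D$. Otherwise we continue with the approximation at scale $s/2$. The second test in $\Lambda$ carries any later detection back to $D$, so that the errors add up instead of multiplying.

THEOREM 3.3. *Let Assumption 3 hold and let $n\ge3$. There are an integer $0\le L\le C\log n$, positive numbers $s_1,\dots,s_L$ and sets of tests $\Phi_1,\dots,\Phi_L$ with*

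$$(3.8)\qquad\log|\Phi_t|\le ns_t^2/(2048d)$$

*such that every $D\in\mathcal T$ with $\|D\|_1\le2$ satisfies*

$$\|D\|_{\mathcal H}\le C\Delta_n(r,\rho)+4\max_{t\le L}\max_{\phi\in\Phi_t}(|D\phi|-s_t/4)_+.$$

*An empty maximum is read as zero.*

PROOF. Define $\alpha>0$ by

$$\alpha^2=4096\,C_1d^2r(d+r)(\log n)^2/n.$$

Let $L$ be the number of terms of the sequence $2,1,1/2,\dots$ that are at least $dr\alpha$. Put $s_t=2^{t+1-L}$ for $0\le t\le L$. Then $s_L=2$, $s_0<dr\alpha$ and $L\le C\log n$.

For $t\ge1$ let $m_t=\lfloor s_t^2/\alpha^2\rfloor\ge d^2r^2$ and $M_t=\lceil(d+r)m_t\log n\rceil$. Since $M_t\le2(d+r)m_t\log n$, we have

$$(3.9)\qquad C_1drM_t\log n\le ns_t^2/(2048d).$$

In particular $M_t\le n$. Also $s_tm_t^{-1/2}\le2^{1/2}\alpha$. With $s=s_t$ and $m=m_t$, the right-hand side of (3.3) is therefore at most

$$\kappa=68\,dr\alpha\Big\{1+\rho\Big(\frac n{(d+r)\log n}\Big)^{1/2}\Big\}.$$

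We construct the sets $\Phi_t$ recursively. Write

$$\Gamma_t(D)=\max_{1\le u\le t}\max_{\phi\in\Phi_u}(|D\phi|-s_u/4)_+,\qquad\Gamma_0=0.$$

Suppose that $\Phi_1,\dots,\Phi_{t-1}$ are given. Let $\Lambda(\tilde D)$ consist of $\operatorname{sign}\tilde D$ and, if $t>1$, a test at which $\Gamma_{t-1}(\tilde D)$ is attained. Apply Lemma 3.2 with $s_t$, $m_t$ and this rule to obtain a set $\mathcal N_t$, and put

$$\Phi_t=\{\operatorname{sign}\tilde D:\tilde D\in\mathcal N_t\}.$$

Then (3.8) follows from (3.9).

We show by induction that

$$(3.10)\qquad\|D\|_{\mathcal H}\le s_0+5t\kappa+4\Gamma_t(D)\quad\text{for all }D\in\mathcal T\text{ with }\|D\|_1\le s_t.$$

For $t=0$ this holds because $\|D\|_{\mathcal H}\le\|D\|_1$. For $t\ge1$, take $\tilde D\in\mathcal N_t$ as in Lemma 3.2.

If $\|\tilde D\|_1>s_t/2$, then $D(\operatorname{sign}\tilde D)>s_t/2-\kappa$. Hence $\Gamma_t(D)\ge s_t/4-\kappa$, and

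$$\|D\|_{\mathcal H}\le s_t\le4\kappa+4\Gamma_t(D).$$

If $\|\tilde D\|_1\le s_t/2=s_{t-1}$, the induction hypothesis applies to $\tilde D$. The second test in $\Lambda(\tilde D)$ shows that $\Gamma_{t-1}(\tilde D)\le\Gamma_t(D)+\kappa$. Hence

$$\|D\|_{\mathcal H}\le\kappa+\|\tilde D\|_{\mathcal H}\le\kappa+s_0+5(t-1)\kappa+4\{\Gamma_t(D)+\kappa\}.$$

This proves (3.10). Finally, take $t=L$ and note that $s_0+5L\kappa\le C\Delta_n(r,\rho)$. □

**4. Optimality.** Let $R_n$ be the minimax value of the expected loss in model (1.1). The infimum is over all estimators of $(Ph)_{h\in\mathcal F}$, which may be randomized and need not be measures. A law concentrated on an axis-parallel line is a product distribution. A standard argument on such a line gives the following bound.

LEMMA 4.1. *Let Assumption 1 hold and let $n\ge2$. Suppose that some $h\in\mathcal F$ takes, on some axis-parallel line, two values that differ by at least one. Then*

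$$R_n\ge(\rho_n+n^{-1/2})/31.$$

PROOF. Take points $x_0,x_1,\dots,x_n$ on one line. For random signs $\sigma_j$ let

$$P_\sigma=\frac1n\sum_{j=1}^n\Big(\frac{1+\sigma_j}2\delta_{x_j}+\frac{1-\sigma_j}2\delta_{x_0}\Big).$$

Generate a sample from $P_\sigma$ by drawing $n$ indices uniformly from $[n]$, and let $U$ be the set of indices not drawn. Reversing the signs on $U$ changes neither the data nor the joint law of signs and indices. By the triangle inequality,

$$2R_n\ge E\sup_h\Big|\frac1n\sum_{j\in U}\sigma_j\{h(x_j)-h(x_0)\}\Big|.$$

The set $U$ is independent of $\sigma$ and contains each index with probability $(1-1/n)^n\ge1/4$. Jensen's inequality yields

$$8R_n\ge E\sup_h\Big|\frac1n\sum_{j=1}^n\sigma_j\{h(x_j)-h(x_0)\}\Big|.$$

The supremum over the points gives $8R_n\ge\rho_n-n^{-1/2}$. Taking $x_1=\dots=x_n$ and $|h(x_1)-h(x_0)|\ge1$ gives $8R_n\ge(2n)^{-1/2}$, by Khintchine's inequality. Hence $\rho_n+n^{-1/2}\le(8+16\sqrt2)R_n$. □

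**5. Choice of the weights and main result.** The constraints will depend on the observed grid. They must not depend on which coordinate values were observed together. We achieve this by shuffling the columns of the data.

Let $\tau_1,\dots,\tau_d$ be independent uniform permutations of $[n]$, independent of everything else. Set

$$\xi_{i,\tau_i(j)}=X_{ji},\qquad\zeta_{i,\tau_i(j)}=Z_j,\qquad J_j=(\tau_1(j),\dots,\tau_d(j)).$$

Only $\xi$ and the $J_j$ are observed. For $x\in[n]^d$ write $\xi(x)=(\xi_{1x_1},\dots,\xi_{dx_d})$, so that $X_j=\xi(J_j)$. For a test $\phi$ let $\mathbb P_n\phi=n^{-1}\sum_j\phi(J_j)$.

Let $\mathcal H$ be the finite set of tests

$$x\mapsto\lfloor nh(\xi(x))\rfloor/n,\qquad h\in\mathcal F.$$

It depends only on $\xi$, and $\rho_n(\mathcal H)\le\rho_n+1/n$. Apply Theorem 3.3 to $\mathcal H$, with $r=2K$ and with $\mathcal A$ the sums of $r$ products. Fix the resulting tests once for each possible $\mathcal H$.

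Let $\mathcal Q$ be the compact set of mixtures of $K$ product distributions on $[n]^d$. The constraints are $|q\phi-\mathbb P_n\phi|\le s_t/8$ for $\phi\in\Phi_t$. Their largest violation is

$$V(q)=\max_{t\le L}\max_{\phi\in\Phi_t}(|q\phi-\mathbb P_n\phi|-s_t/8)_+.$$

Let $\hat q$ minimize $V$ over $\mathcal Q$, and let $\hat Q$ be the image of $\hat q$ under $\xi$. This estimator has the form (1.3). The data enter the minimization only through $(\mathcal H,J_1,\dots,J_n)$, which is measurable and takes finitely many values. Hence $\hat q$ can be chosen measurably.

The unweighted estimator $Q^*$ is the image under $\xi$ of

$$q^*=\sum_{k:\,n_k>0}\frac{n_k}n\bigotimes_{i=1}^d\operatorname{Unif}\{x\in[n]:\zeta_{ix}=k\}\in\mathcal Q.$$

The next lemma shows that $q^*$ nearly satisfies the constraints. Its proof is the martingale argument for permutations of Maurey (1979). Let $\mathcal S$ be the $\sigma$-field generated by $\xi$, $\zeta$ and $Z_1,\dots,Z_n$.

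LEMMA 5.1. *Under Assumption 2, every $\mathcal S$-measurable test $\phi$ satisfies*

$$\Pr(|\mathbb P_n\phi-q^*\phi|>u\mid\mathcal S)\le2\exp\{-nu^2/(8d)\},\qquad u>0.$$

PROOF. Given the labels and the permutations, the $\xi_{ix}$ are independent with laws $P_{\zeta_{ix}i}$. This conditional law depends on the permutations only through $\zeta$. Given $\mathcal S$, the $\tau_i$ are therefore independent, and $\tau_i$ is uniform among the permutations with $\zeta_{i,\tau_i(j)}=Z_j$ for all $j$. In particular $E(\mathbb P_n\phi\mid\mathcal S)=q^*\phi$.

Reveal the $nd$ values $\tau_i(j)$ one at a time. The completions belonging to two possible values of the next entry are in bijection through a transposition in one column. A transposition affects two of the $J_j$, so it changes $\mathbb P_n\phi$ by at most $4/n$. Each martingale increment thus has conditional range at most $4/n$. The Azuma–Hoeffding inequality completes the proof. □

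We can now state the main result.

THEOREM 5.2. *Let Assumptions 1 and 2 hold, and let $\delta\in(0,1)$. With probability at least $1-\delta$, the weighted fully imputed estimator satisfies*

$$\|\hat Q-P\|_{\mathcal F}\le C\Delta_n(K,\rho_n)+Cd\{\log(1/\delta)/n\}^{1/2}.$$

*In particular, $E\|\hat Q-P\|_{\mathcal F}\le C\Delta_n(K,\rho_n)$. Under the condition of Lemma 4.1,*

$$\frac1{31}\le\frac{R_n}{\rho_n+n^{-1/2}}\le Cd^2K^{3/2}(d+K)^{1/2}(\log n)^2.$$

PROOF. The array $D=\hat q-q^*$ belongs to $\mathcal T$ and has $\|D\|_1\le2$. For $\phi\in\Phi_t$,

$$|D\phi|-s_t/4\le V(\hat q)+V(q^*)\le2V(q^*).$$

Rounding the functions $h$ costs at most $2/n$. Theorem 3.3 therefore gives

$$(5.1)\qquad\|\hat Q-P\|_{\mathcal F}\le\|Q^*-P\|_{\mathcal F}+C\Delta_n(K,\rho_n)+8V(q^*).$$

The sets $\Phi_t$ are $\mathcal S$-measurable. By Lemma 5.1 and (3.8),

$$\Pr\{V(q^*)>u\}\le\sum_{t=1}^L2|\Phi_t|\exp\Big\{-\frac{n(s_t/8+u)^2}{8d}\Big\}\le2L\exp\Big(-\frac{nu^2}{8d}\Big).$$

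Insert this bound and Lemma 2.1 into (5.1), and use $L\le C\log n$. This proves the first claim. Integrating the tail gives the second, and Lemma 4.1 then gives the third. □

**6. Special cases and an extension.** To apply Theorem 5.2, one only has to bound a Rademacher average on a single coordinate.

6.1. *Special cases.* Let $\mathcal F$ consist of indicators of events and have linear VC dimension $g\ge1$. The classical bound for VC classes gives $\rho_n\le C(g/n)^{1/2}$; see van der Vaart and Wellner (1996), Sections 2.6 and 2.14. Solving the bound of Theorem 5.2 for $n$ yields the following.

COROLLARY 6.1. *Let $\varepsilon,\delta\in(0,1)$. For every law (1.1) we have $\|\hat Q-P\|_{\mathcal F}\le\varepsilon$ with probability at least $1-\delta$, provided that*

$$n\ge\frac C{\varepsilon^2}\Big\{d^4K^3(g+d+K)\log^4\frac{2dKg}\varepsilon+d^2\log\frac1\delta\Big\}.$$

Holzman, Moran and Shlimovich (2026) show that order $\{g+\log(1/\delta)\}/\varepsilon^2$ observations are necessary. The two bounds agree up to a logarithmic factor and a polynomial in $d$ and $K$.

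Convex subsets of $\mathbb R^d$ have $g=2$. For two probability measures, the largest difference over Borel convex sets equals that over polytopes with rational vertices, so Assumption 1 is no restriction. For fixed $d$ and $K$, the probabilities of all convex sets can thus be estimated at the rate $n^{-1/2}(\log n)^2$.

For the Wasserstein distance, let $\mathcal X_i=[0,1]^p$. Let $\mathcal F$ be a countable dense set of the functions that vanish at the origin and are 1-Lipschitz for the maximum norm. Then $\rho_n$ has order $n^{-1/2}$ for $p=1$ and $n^{-1/p}$ for $p\ge3$. Up to logarithms, these are the minimax rates in model (1.1). Without the model, the rate is $n^{-1/(pd)}$ when $pd\ge3$.

6.2. *Hidden Markov models.* Now let each coordinate have its own state. Suppose that $Z=(Z^{(1)},\dots,Z^{(d)})$ is a Markov chain on $[K]$, possibly inhomogeneous, with unknown law $\pi$. Given $Z$, the coordinates are independent, and the $i$th has the unknown law $P_{Z^{(i)}i}$. We observe $n\ge3$ independent sequences.

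Let $\mathcal Q$ consist of the arrays $(W_1\otimes\dots\otimes W_d)\pi'$, where $\pi'$ is the law of such a chain and the columns of the $n\times K$ matrices $W_i$ are probability vectors. The law of a chain is a polynomial $\pi_\theta$ of degree $d$ in at most $dK^2$ parameters. With $r=2K$, take for $\mathcal A$ all arrays

$$(A_1\otimes\dots\otimes A_d)\pi_\theta-(A_1'\otimes\dots\otimes A_d')\pi_{\theta'},$$

with arbitrary real $\theta,\theta'$ and real $r\times K$ matrices $A_i,A_i'$. Assumption 3 holds, and $\mathcal T$ contains all differences of elements of $\mathcal Q$. Define $\hat Q$ as in Section 5, with these sets $\mathcal A$ and $\mathcal Q$.

THEOREM 6.2. *In the hidden Markov model, under Assumption 1,*

$$E\|\hat Q-P\|_{\mathcal F}\le C\Delta_n(K,\rho_n).$$

PROOF. Let $\zeta_{i,\tau_i(j)}=Z_j^{(i)}$, and let $n_{ki}$ count the states equal to $k$ in column $i$. Let the $k$th column of $W_i^*$ be uniform on $\{x:\zeta_{ix}=k\}$, or on $[n]$ if that set is empty. Put $q^*=(W_1^*\otimes\dots\otimes W_d^*)\pi$, and let $Q^*$ be its image under $\xi$. Inequality (5.1) holds as before. We bound its two random terms.

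Given all states, the columns of the data are independent. Let $\pi^{(i)}_k=\Pr(Z^{(i)}=k)$ and set $\rho_0=1$. The decomposition in Lemma 2.1 gives

$$E\|Q^*-P\|_{\mathcal F}\le2\sum_{i,k}\pi_k^{(i)}E\rho_{n_{ki}}.$$

By (2.1), $\rho_m\le3(\rho_n+n^{-1/2})\{n/(m+1)\}^{1/2}$ for $0\le m\le n$. Also $E(n_{ki}+1)^{-1}\le1/(n\pi_k^{(i)})$. The sum is therefore at most $6dK^{1/2}(\rho_n+n^{-1/2})$.

For a test $\phi$, let $\bar\phi(z)$ be its mean under the product of the columns $z_1,\dots,z_d$ of $W_1^*,\dots,W_d^*$. Then $q^*\phi=\pi\bar\phi$. The proof of Lemma 5.1 treats each column separately. It shows that the tail bound of that lemma holds for $\mathbb P_n\phi-n^{-1}\sum_j\bar\phi(Z_j)$.

The function $\bar\phi$ is determined by $(\xi,\zeta)$ for $\phi\in\Phi_t$. Given $(\xi,\zeta)$, the sequence $Z_1,\dots,Z_n$ has its original law conditioned on the counts $(n_{ki})$. So Hoeffding's bound applies to $n^{-1}\sum_j\bar\phi(Z_j)-\pi\bar\phi$, after division by the probability of these counts. Averaging over the counts turns this division into a factor of at most $(n+1)^{dK}$.

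Allow a deviation of $s_t/16+u/2$ in each of the two steps. By (3.8),

$$\Pr\{V(q^*)>u\}\le4L(n+1)^{dK}\exp\{-nu^2/(32d)\}.$$

Hence $EV(q^*)\le Cd(K\log n/n)^{1/2}$. Both terms are at most $C\Delta_n(K,\rho_n)$. □

6.3. *What remains open.* We have not shown that the logarithmic factors are necessary, and the powers of $d$ and $K$ are probably not the best possible. Some growth in both is unavoidable. Any law on $K$ points in convex position has the form (1.1), so convex sets in the plane already require order $K/\varepsilon^2$ observations. Holzman, Moran and Shlimovich (2026) show that dependence on $d$ is needed even for $K=1$. Our argument uses low rank and says nothing about general families with a given modulus $\beta$. Finally, the system of constraints is exponentially large, and we make no claim that $\hat Q$ can be computed efficiently.

## APPENDIX

LEMMA A.1. *Statements (2.1), (3.1) and (3.2) hold under the conditions given with them.*

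PROOF. For (2.1), take $x_1,\dots,x_m$ on a line and put $b=\lfloor n/m\rfloor\ge n/(2m)$. Repeat each point $b$ times, and fill the remaining places with $x_1$. The sum of the signs in the $j$th block has the law of $\sigma_j|S_j|$, where $S_j$ is an independent sum of $b$ signs. Use Jensen's inequality to integrate out the signs of the remaining places and the $|S_j|$. This gives

$$n\rho_n\ge E|S_1|\;E\sup_h\Big|\sum_{j=1}^m\sigma_jh(x_j)\Big|.$$

Khintchine's inequality gives $E|S_1|\ge(b/2)^{1/2}\ge(n/m)^{1/2}/2$. Taking the supremum over the points proves (2.1).

For (3.1), draw $x_1,\dots,x_M$ independently from the probability vector $|b|$. Put

$$\hat b=M^{-1}\sum_t\operatorname{sign}\{b(x_t)\}e_{x_t},$$

where $e_x$ is a unit coordinate vector. Fix $y$. By symmetrization and (2.1), the variable $\max_h|\langle b-\hat b,h_{i,y}\rangle|$ has mean at most $4\rho(n/M)^{1/2}$. Changing one $x_t$ changes it by at most $2/M$. It therefore exceeds its mean by $(2d\log n/M)^{1/2}$ with probability at most $n^{-d}$. There are only $n^{d-1}$ choices of $y$, so some realization satisfies (3.1).

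For (3.2) we use the theorem of Warren (1968), in the form of Goldberg and Jerrum (1995), Corollary 2.1. It states that $N\ge v$ real polynomials of degree at most $k$ in $v$ variables realize at most $(8ekN/v)^v$ sign vectors in $\{-1,0,1\}^N$.

Parametrize $\mathcal A$ by $v=2dr^2$ variables, adding unused ones if necessary. Apply the theorem to the polynomials

$$a(z)-ls/(nr^d),\qquad z\in[r]^d,\quad l\in\mathbb Z,\quad|l|\le nr^d.$$

Their degree is at most $2d$, and their number lies between $v$ and $3nr^{2d}$. The logarithm of the number of sign vectors is thus at most $Cd^2r^2\log n$.

For each sign vector realized by some $a\in\mathcal A$ with $\|a\|_\infty\le s$, put one such $a$ into $\mathcal A_s$. Two such arrays with the same sign vector differ by at most $s/(nr^d)$ in each of their $r^d$ entries. This proves (3.2). □
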